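\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\partial}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\FZ}{\mathrm{FZ}}
\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Virasoro operators and the relations among the kappa classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Faber's ring}
Fix a genus $g\ge2$, and put $m=2g-2$. Let $\Lambda=\Q[\kappa_1,\kappa_2,\dots]$, graded by $\deg\kappa_k=k$, and set $\kappa_0=m$. The tautological Chow ring of $\CM_g$ is a quotient $R^\bullet(\CM_g)=\Lambda/I_g$. Since $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\Mbar_g$, the linear form
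$$
\epsilon(Q)=\int_{\Mbar_g}Q\,\lambda_g\lambda_{g-1}
$$
vanishes on $I_g$. Its values are determined by the formula
\begin{equation}\label{faber}
\int_{\Mbar_{g,n}}\psi_1^{k_1}\dots\psi_n^{k_n}\lambda_g\lambda_{g-1}
=C_g\,\frac{m(m+1)\dots(m+n-1)}{(2k_1-1)!!\dots(2k_n-1)!!},
\end{equation}
where $k_i>0$, $\sum k_i=g-2+n$, and $C_g\ne0$ depends only on $g$. This formula was conjectured by Faber \cite{F}. Getzler and Pandharipande \cite{GP} deduced it from the degree $0$ Virasoro constraints for $\mathbb{P}^2$, which were proved by Givental \cite{G}.

Let $I_g^\Gor$ be the ideal of those $Q$ with $\epsilon(QQ')=0$ for all $Q'$. We call the Gorenstein algebra $\Lambda/I_g^\Gor$ \emph{Faber's ring}.

\subsection{The Faber--Zagier relations}
Let $R$ be a $\Q$-algebra. To a series $f\in R[[z]]$ with invertible constant term, we attach a series in the kappa classes:
$$
\br{f}=f(0)^{-m}\exp\Bigl(-\sum_{k\ge1}t_k\kappa_k\Bigr),
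\qquad\text{where}\quad f=f(0)\exp\Bigl(\sum_{k\ge1}t_kz^k\Bigr).
$$
Consider
$$
A(z)=\sum_{k\ge0}\frac{(6k)!}{(3k)!(2k)!}z^k,\qquad
B(z)=\sum_{k\ge0}\frac{(6k)!}{(3k)!(2k)!}\frac{6k+1}{6k-1}z^k .
$$
For a partition $\sigma$ with no part congruent to $2$ modulo $3$, let $\FZ(d,\sigma)\in\Lambda_d$ be the coefficient of $\prod_i p_{\sigma_i}$ in the degree $d$ part of
$$
\bigl\langle(1+p_3z+p_6z^2+\cdots)A+(p_1+p_4z+p_7z^2+\cdots)B\bigr\rangle .
$$
Let $I_g^\FZ$ be the span of those $\FZ(d,\sigma)$ for which $3d-g-1-|\sigma|$ is even and non-negative. Pandharipande and Pixton \cite{PP} proved that these polynomials vanish on $\CM_g$, so that
\begin{equation}\label{sandwich}
I_g^\FZ\subset I_g\subset I_g^\Gor .
\end{equation}
The outer terms agree for $g\le23$, and differ by a single relation for $24\le g\le26$; see \cite{P}. Faber conjectured that $I_g=I_g^\Gor$, and Pixton \cite{P} has recently disproved this in genus $25$. The conjecture $I_g=I_g^\FZ$ of \cite{PP} is open.

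\subsection{Virasoro symmetry of the relations}
The constraints of \cite{GP} concern the top degree $g-2$. We show that the Virasoro operators, suitably centred, act in every degree.

In Section~\ref{operators} we define operators $\W_{i,j}$ on $\Lambda$, of degree $i+j$, for $i\ge0$ and $j\ge-1$. They include the multiplication operators $\W_{0,j}=-\kappa_j$ and the centred Virasoro operators $\LL_k=\W_{k+1,-1}$. We prove the following results, for all $g\ge2$.
\begin{enumerate}
\item The operators $\W_{i,j}$ preserve $I_g^\Gor$, and so act on Faber's ring (Theorem~\ref{gor}).
\item They preserve $I_g^\FZ$ (Theorem~\ref{fz}).
\item Under this action, $I_g^\FZ$ is generated by at most three explicit relations in each degree (Theorem~\ref{gen}).
\end{enumerate}

Write $\p_k=\p/\p\kappa_k$ and $\nu=(g-2-d)/(g-1)$. On $\Lambda_d$, the first Virasoro operator is
\begin{equation}\label{L1}
\LL_1=\sum_{k\ge1}k(k+2-\nu)\,\kappa_{k+1}\p_k
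-\sum_{k,l\ge1}kl\,\kappa_{k+l+1}\p_k\p_l+\tfrac34(2\nu-1)\kappa_1 .
\end{equation}
For example, the first relation in genus $5$ is $r=5\kappa_1^2-72\kappa_2$, and
$$
\LL_1r=\tfrac{55}{2}\bigl(\kappa_1\kappa_2-20\kappa_3\bigr)-\tfrac38\kappa_1r .
$$
Thus $\LL_1$ produces the relation $\kappa_1\kappa_2=20\kappa_3$, which is not a multiple of $r$.

These results fall short of the conjecture $I_g=I_g^\FZ$. They concern the two outer terms of \eqref{sandwich}, and we obtain an action on $R^\bullet(\CM_g)$ itself only for $g\le26$.

\subsection{Related work}
Section~\ref{FZsection} uses the idea, due to Pandharipande, Pixton and Zvonkine \cite{PPZ} and Janda \cite{J}, that the Faber--Zagier relations express the absence of poles along the discriminant of the $A_2$ singularity. Our operators $a$ and $z$ are the standard operators on a Brieskorn lattice, studied by Barlet \cite{Ba}. The centring is analogous to the weight zero normalization of Virasoro operators for moduli of sheaves \cite{BLM}. For quiver moduli, Lim and Moreira \cite{LM} show that Virasoro operators preserve the tautological relations. A different second order operator, which acts on the tautological ring of the universal Jacobian, was used to find relations by Polishchuk \cite{Po} and Yin \cite{Y}.

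\section{The Virasoro operators}\label{operators}

Consider the operator
$$
a=z^2\frac{d}{dz}+\frac32z ,\qquad [a,z]=z^2,\quad [z^{-1},a]=1 .
$$
The operators $a^lz^j$ with $l\ge0$, $j\ge-1$ and $(l,j)\ne(0,-1)$ preserve $R[[z]]$, and span a Lie algebra. It contains the operators $V_k=a^{k+1}z^{-1}$, $k\ge0$, which satisfy $[V_k,V_l]=(l-k)V_{k+l}$ and
$$
V_kz^n=(n+\tfrac12)(n+\tfrac32)\dots(n+k+\tfrac12)\,z^{n+k}.
$$
If $z^n$ is identified with $\tau_{n+1}(1)$, these are the coefficients with which the Virasoro operator of a surface acts on the descendents of $1$ in \cite{GP}.

For $D$ in this Lie algebra, we have $Df/f=\sum_{k\ge0}P_k(t_1,t_2,\dots)z^k$ for certain polynomials $P_k$. Define an operator on $\Lambda$ by
$$
\widehat D=-\sum_{k\ge0}\kappa_k\,P_k(-\p_1,-\p_2,\dots).
$$
Since $\p_k\br{f}=-t_k\br{f}$, it is characterized by
\begin{equation}\label{hat}
\widehat D\br{f}=\frac{\p}{\p p}\br{f+pDf}\Big|_{p=0}.
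\end{equation}
For example, $\widehat1=-m$, $\widehat{z^j}=-\kappa_j$, and
\begin{align*}
\widehat a&=\sum_k k\,\kappa_{k+1}\p_k-\tfrac32\kappa_1,\qquad
\widehat V_0=\sum_k k\,\kappa_k\p_k-(g-1),\\
\widehat V_1&=\sum_k k(k+2)\,\kappa_{k+1}\p_k-\sum_{k,l}kl\,\kappa_{k+l+1}\p_k\p_l-\tfrac34\kappa_1 .
\end{align*}
We extend $D\mapsto\widehat D$ linearly by the convention $\widehat{z^{-1}}=0$, and define
\begin{equation}\label{W}
\W_{i,j}=\sum_{l=0}^i\binom il\,\widehat{a^lz^j}\circ\Bigl(\frac{\widehat a}{m}\Bigr)^{i-l},
\qquad i\ge0,\ j\ge-1 .
\end{equation}
In particular,
\begin{equation}\label{few}
\LL_1=\widehat V_1+\frac2m\widehat V_0\,\widehat a,\qquad
\W_{2,0}=\widehat{a^2}+\frac1m(\widehat a)^2,\qquad
\W_{1,j}=\widehat{az^j}-\frac1m\kappa_j\,\widehat a\quad(j\ge0).
\end{equation}
The first of these formulas gives \eqref{L1}.

\section{The action on Faber's ring}

For $f=\sum_{k\ge-1}c_kz^k$, introduce the Borel transform
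$$
\Pi_f=\sum_{k\ge-1}\frac{c_k\,\zeta^{2k+1}}{(2k+1)!!},\qquad x=\tfrac12\zeta^2 .
$$
Then $\Pi_{af}=x\Pi_f$, and $d\Pi_f/dx=\Pi_{f/z}$ when $f\in R[[z]]$.

\begin{lemma}\label{residue}
We have $\epsilon\br{f}=C_g\Res_{\zeta=0}\Pi_f^{-m}\,dx$.
\end{lemma}
\begin{proof}
By homogeneity, we may suppose that $f(0)=1$. Let $\pi_n:\Mbar_{g,n}\to\Mbar_g$ be the forgetful map. We use the standard identity \cite{KMZ,PPZ}
$$
\br{f}=\sum_{n\ge0}\frac1{n!}\,\pi_{n*}\prod_{i=1}^n\psi_i\bigl(1-f(\psi_i)\bigr).
$$
By \eqref{faber} and the binomial theorem, $\epsilon\br{f}/C_g$ is the coefficient of $\zeta^{2g-4}$ in $(\Pi_f/\zeta)^{-m}$. Since $dx=\zeta\,d\zeta$, this is the stated residue.
\end{proof}

Let $\CP$ be the space of elements of $\Q[x,Y_0^{\pm1},Y_1,Y_2,\dots]$ which are homogeneous of degree $-m$ in the variables $Y_k$. Write $\p_x$ for the partial derivative on $\CP$, and $\CP_0$ for its kernel. For $\Phi\in\CP$, the residue
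$$
\Res_{\zeta=0}\Phi\bigl(x,\Pi_f,\Pi_{zf},\Pi_{z^2f},\dots\bigr)\,dx
$$
is $f(0)^{-m}$ times a polynomial in the $t_k$. It therefore equals $\epsilon_\Phi\br{f}$ for a unique linear form $\epsilon_\Phi$ on $\Lambda$, which vanishes in large degree.

\begin{lemma}\label{kernel}
The ideal $I_g^\Gor$ is the common kernel of the forms $\epsilon_\Phi$, $\Phi\in\CP_0$.
\end{lemma}
\begin{proof}
For $j\ge1$, put $\delta_j=\sum_kY_{k+j}\,\p/\p Y_k$. By \eqref{hat}, we have $\epsilon_\Phi\circ\kappa_j=-\epsilon_{\delta_j\Phi}$. By Lemma~\ref{residue}, it remains to show that the elements $\delta_{j_1}\dots\delta_{j_l}Y_0^{-m}$ span $\CP_0$. Such an element is a non-zero multiple of $Y_0^{-m-l}Y_{j_1}\dots Y_{j_l}$, plus monomials with fewer factors $Y_k$, $k>0$. The claim follows by induction on $l$.
\end{proof}

\begin{theorem}\label{gor}
The operators $\W_{i,j}$ preserve $I_g^\Gor$.
\end{theorem}
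\begin{proof}
Let $D=h(a)z^j$, where $h$ is a polynomial. Since $[z^{-1},a]=1$, the Leibniz rule gives
\begin{equation}\label{leibniz}
\Pi_{z^kDf}=\sum_{n\ge0}\binom{-k}{n}h^{(n)}(x)\,\Pi_{z^{k+j+n}f}.
\end{equation}
Define an operator $D^*$ on $\CP$ by
$$
D^*\Phi=\begin{cases}
\displaystyle\sum_{k\ge0}\sum_{n\ge0}\binom{-k}{n}h^{(n)}(x)\,Y_{k+j+n}\frac{\p\Phi}{\p Y_k}, & j\ge0,\\[14pt]
\displaystyle-\p_x\bigl(h(x)\Phi\bigr)+\sum_{k\ge0}\sum_{n\ge1}\binom{-k}{n}h^{(n)}(x)\,Y_{k-1+n}\frac{\p\Phi}{\p Y_k}, & j=-1 .
\end{cases}
$$
We claim that
\begin{equation}\label{adjoint}
\epsilon_\Phi\circ\widehat D=\epsilon_{D^*\Phi}
\end{equation}
if $j\ge0$, or if $j=-1$ and $h(0)=0$. For $j\ge0$, this follows at once from \eqref{hat} and \eqref{leibniz}. For $j=-1$, the terms with $n=0$ in \eqref{leibniz} contribute $h(x)(d\Phi/dx-\p_x\Phi)$ to the variation of $\Phi$, where $d/dx$ is the total derivative. Integrating by parts under the residue turns this into $-\p_x(h\Phi)$.

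For $D=z^{-1}$, we have $\widehat D=0$ and $D^*=-\p_x$. Hence \eqref{adjoint} holds in this case too, provided that $\Phi\in\CP_0$. It follows that $\epsilon_\Phi\circ\W_{i,j}=\epsilon_{\W^*\Phi}$ for all $\Phi\in\CP_0$, where
$$
\W^*=\sum_{l=0}^i\binom il\Bigl(\frac{a^*}{m}\Bigr)^{i-l}(a^lz^j)^* .
$$

The definition of $D^*$ shows that $[\p_x,(h(a)z^j)^*]=(h'(a)z^j)^*$. As $1^*=-m$, we also have $[\p_x,a^*/m]=-1$. Therefore
$$
[\p_x,\W^*]=\sum_l\binom il\biggl(l\Bigl(\frac{a^*}m\Bigr)^{i-l}(a^{l-1}z^j)^*
-(i-l)\Bigl(\frac{a^*}m\Bigr)^{i-l-1}(a^lz^j)^*\biggr)=0 .
$$
Thus $\W^*$ preserves $\CP_0$, and Lemma~\ref{kernel} completes the proof.
\end{proof}

\section{The action on the Faber--Zagier relations}\label{FZsection}

\subsection{A module of power series}
The ratio of the coefficients of $z^{k+1}$ and $z^k$ in $A$ is $12(6k+1)(6k+5)/(k+1)$. It follows that
\begin{equation}\label{ode}
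A+B=864z\Bigl(z\frac d{dz}+\frac16\Bigr)A=864z\Bigl(z\frac d{dz}-\frac16\Bigr)B .
\end{equation}
Introduce an invertible variable $s$, and put
$$
v=s^2,\qquad \alpha=a-s^3,\qquad
A_i=z^iA\Bigl(\frac z{864s^3}\Bigr),\qquad B_i=sz^iB\Bigl(\frac z{864s^3}\Bigr).
$$
By \eqref{ode}, for all $i\ge-1$,
\begin{equation}\label{alpha}
\alpha A_i=(i+\tfrac43)A_{i+1}+vB_i,\qquad
\alpha B_i=(i+\tfrac53)B_{i+1}+v^2A_i .
\end{equation}
Only even powers of $s$ occur in these formulas.

Let $M$ be the free $\Q[v]$-module on symbols $A_i$, $B_i$, $i\ge0$, which stand for these series. The operators $z$ and $\alpha$ act on $M$. So does $V=(\alpha^2-v^3)z^{-1}$, since \eqref{alpha} gives
\begin{equation}\label{V}
\begin{split}
VA_i&=(i+\tfrac13)(i+\tfrac43)A_{i+1}+(2i+1)vB_i,\\
VB_i&=(i+\tfrac23)(i+\tfrac53)B_{i+1}+(2i+1)v^2A_i .
\end{split}
\end{equation}

\subsection{The space of symbols}
Let $S$ be the space of elements of
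$$
\Q[v,A_0^{\pm1},A_1,A_2,\dots,B_0,B_1,\dots]
$$
which are homogeneous of degree $-m$ in the $A_i$ and $B_i$. Give $v$, $A_i$ and $B_i$ the weights $2$, $3i$ and $3i+1$. A $\Q[v]$-linear endomorphism $D$ of $M$ extends to a derivation of the above ring, and we denote its restriction to $S$ by $\widetilde D$.

For $X_1,\dots,X_l\in M$, put
$$
\rho_s\bigl(A_0^{-m-l}X_1\dots X_l\bigr)=\frac{(-1)^l}{m(m+1)\dots(m+l-1)}\,
\frac{\p^l}{\p p_1\dots\p p_l}\Bigl\langle A_0+\sum_ip_iX_i\Bigr\rangle\Big|_{p=0},
$$
where on the right each symbol is replaced by its series. By Euler's identity, the right side is unchanged on adjoining $X_{l+1}=A_0$. Hence $\rho_s$ is a well-defined $\Q[v]$-linear map from $S$ to $\prod_d\Lambda_d[s^{\pm1}]$. Differentiating \eqref{hat} with respect to the $p_i$ shows that
\begin{equation}\label{intertwine}
\widehat D\circ\rho_s=\rho_s\circ\widetilde D
\end{equation}
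whenever $D$ is a $\Q[v]$-linear combination of the operators $\alpha^lz^j$ and $\alpha^lV$, with $l,j\ge0$.

Let $\rho:S\to\Lambda$ be the coefficient of $s^{-g-1}$ in $\rho_s$. Consider a monomial $\mu=v^jA_0^{-m-l}X_1\dots X_l$, where the $X_i$ are basis symbols other than $A_0$, and let $\sigma$ be the partition formed by their weights. The degree $d$ part of $\rho_s(\mu)$ is a non-zero rational multiple of $s^{2j+|\sigma|-3d}\,\FZ(d,\sigma)$. Thus $\rho(\mu)$ is a non-zero multiple of $\FZ(d,\sigma)$ if $\mu$ has weight $3d-g-1$, and is zero if its weight is not of this form. In particular,
$$
\rho(S)=I_g^\FZ .
$$

\begin{theorem}\label{fz}
The operators $\W_{i,j}$ preserve $I_g^\FZ$.
\end{theorem}
\begin{proof}
Since $\alpha=a-s^3$ and $\widehat\alpha/m=\widehat a/m+s^3$, the binomial theorem allows us to rewrite \eqref{W} as
$$
\W_{i,j}=\sum_{l=0}^i\binom il\,\widehat{\alpha^lz^j}\circ\Bigl(\frac{\widehat\alpha}{m}\Bigr)^{i-l}.
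$$
For $j\ge0$, it follows from \eqref{intertwine} that $\W_{i,j}$ preserves $\rho_s(S)$. As $\W_{i,j}$ does not involve $s$, it also preserves $\rho(S)$.

Let $j=-1$. Put $r_l=v^{3(l-1)/2}$ for $l$ odd, and $r_l=0$ for $l$ even. Then
$$
\alpha^l-(-s^3)^l=q_l(\alpha)(\alpha^2-v^3)+r_l\,(\alpha+s^3),
$$
where $q_l$ is a polynomial with coefficients in $\Q[v]$. Since $\widehat{z^{-1}}=0$, we obtain
$$
\widehat{\alpha^lz^{-1}}=\widehat{q_l(\alpha)V}+r_l\widehat V_0 .
$$
For $\mu\in S$, set $\mu_l=(\widetilde\alpha/m)^{i-l}\mu$. By \eqref{intertwine},
$$
\W_{i,-1}\,\rho(\mu)=\sum_l\binom il\Bigl(\rho\bigl(\widetilde{q_l(\alpha)V}\mu_l\bigr)+\widehat V_0\,\rho(r_l\mu_l)\Bigr).
$$
This lies in $I_g^\FZ$, because that space is graded and $\widehat V_0$ acts on $\Lambda_d$ by the scalar $d-g+1$.
\end{proof}

\begin{corollary}
The operators $\W_{i,j}$ act on the space $I_g^\Gor/I_g^\FZ$ for every $g$. For $g\le26$, they act on $R^\bullet(\CM_g)$.
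\end{corollary}
\begin{proof}
The first statement follows from Theorems~\ref{gor} and \ref{fz}. For $g\le26$, the space $I_g^\Gor/I_g^\FZ$ has dimension at most one \cite{P}, so $I_g$ equals one of the outer terms of \eqref{sandwich}.
\end{proof}

\section{Generators for the Faber--Zagier relations}

Suppose that $e=3d-g-1\ge0$. We call $\FZ(d,(1^k))$ a \emph{basic relation} if
$$
k\in\{0,1,e-2,e\},\qquad 0\le k\le e,\qquad k\equiv e\pmod2 .
$$
There are at most three basic relations in each degree.

\begin{theorem}\label{gen}
The ideal $I_g^\FZ$ is the smallest ideal of $\Lambda$ which contains the basic relations and is preserved by $\LL_1$, $\W_{2,0}$ and $\W_{1,j}$, $j\ge1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{fz}, this smallest ideal is contained in $I_g^\FZ$. We prove the reverse inclusion by induction on the degree $d$.

Let $S_e\subset S$ be the part of weight $e=3d-g-1$, and put
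$$
c=\frac{d-g+1}{g-1},\qquad \ell=V+c\alpha .
$$
Let $T\subset S_e$ be the weight $e$ part of the sum of the images of
\begin{equation}\label{lifts}
\widetilde{z^j}\ \ (j\ge1),\qquad \widetilde{\alpha z^j}\ \ (j\ge1),\qquad
\widetilde\ell,\qquad \widetilde{\alpha^2}+\tfrac1m(\widetilde\alpha)^2 .
\end{equation}
By \eqref{few} and the proof of Theorem~\ref{fz}, the elements of $\rho(T)$ are obtained from Faber--Zagier relations of lower degree by applying $\kappa_j$, $\W_{1,j}$, $\LL_1$ and $\W_{2,0}$.

We call $v^jA_0^{-m-k}B_0^k$ a \emph{ground monomial}. Those of weight $e$ with $j\le1$ or $k\le1$ map to multiples of the basic relations. It therefore suffices to show that a linear form $\phi$ on $S_e$, which vanishes on $T$ and on these monomials, is zero.

Define the \emph{index} of a monomial to be its degree in the variables $B_i$, minus its degree in $v$. In \eqref{alpha} and \eqref{V}, the terms involving $v^2A_i$ lower the index, and all other terms preserve it. We show by induction on $\iota$ that $\phi$ vanishes on the monomials of index $\iota$. In doing so, we may discard the terms which lower the index.

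\smallskip\noindent
\emph{Step 1: ground monomials.} It remains to treat a ground monomial of the form $\mu\,v^2B_0^2/A_0^2$, where $\mu=v^jA_0^nB_0^k$, $j,k\ge0$ and $n=-m-k$. Put
$$
b=\alpha-\tfrac43z,\qquad \ell'=\ell-(\tfrac49+\tfrac43c)z .
$$
Up to terms of lower index,
\begin{gather*}
bA_0=vB_0,\qquad bA_1=A_2+vB_1,\qquad bB_0=\tfrac13B_1,\qquad bB_1=\tfrac43B_2,\\
\ell'A_0=(1+c)vB_0,\qquad \ell'A_1=(\tfrac83+c)A_2+(3+c)vB_1,\qquad \ell'B_0=\tfrac13(2+c)B_1 .
\end{gather*}
Since $[\alpha,z]=z^2$, the form $\phi$ vanishes on the images of $\widetilde{\ell'}$, $\widetilde{zb}$, $\widetilde b\,\widetilde z$ and $\widetilde{b^2}+\frac1m(\widetilde b)^2$. Write $\mu_1=\mu A_1/A_0$ and $\mu_2=\mu\,vB_0/A_0$, and set
\begin{align*}
y_0&=\phi(\mu\,v^2B_0^2/A_0^2), & y_1&=\phi(\mu\,vB_0A_1/A_0^2), & y_2&=\phi(\mu\,vB_1/A_0),\\
y_3&=\phi(\mu A_2/A_0), & y_4&=k\,\phi(\mu B_2/B_0), & y_5&=k\,\phi\bigl(\mu A_1B_1/(A_0B_0)\bigr),
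\end{align*}
with $y_4=y_5=0$ if $k=0$. We must show that $y_0=0$.

The vanishing of $\phi$ on $\widetilde z\mu_2$, $\widetilde{z^2}\mu$, $\widetilde{zb}\,\mu$, $\widetilde{\ell'}\mu_2$ and $\widetilde{\ell'}\mu_1$ gives, in that order,
\begin{gather}
(n-1)y_1+(k+1)y_2=0,\qquad ny_3+y_4=0,\qquad ny_2+\tfrac13y_4=0,\notag\\
(n-1)(1+c)y_0+\tfrac13(k+1)(2+c)y_2=0,\label{y0}\\
(\tfrac83+c)y_3+(3+c)y_2+(n-1)(1+c)y_1+\tfrac13(2+c)y_5=0 .\notag
\end{gather}
Here $n<0$ and $1+c=d/(g-1)>0$, so these equations express each $y_i$ as a multiple of $y_2$. Substituting, we find
\begin{align*}
\phi(\widetilde{b^2}\mu)&=\tfrac13ny_2+\tfrac49y_4=-ny_2,\\
\phi(\widetilde b\mu_1)&=y_3+y_2+(n-1)y_1+\tfrac13y_5=-\frac{k+4}{2+c}\,y_2,\\
\phi(\widetilde b\mu_2)&=(n-1)y_0+\tfrac13(k+1)y_2=-\frac{k+1}{3(1+c)}\,y_2 .
\end{align*}
Moreover, $\widetilde b\mu=n\mu_2-\frac13n\mu_1+\frac13\widetilde z\mu$, up to terms of lower index. Hence
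$$
0=\phi\Bigl(\widetilde{b^2}\mu+\tfrac1m(\widetilde b)^2\mu\Bigr)
=ny_2\biggl(-1+\frac{k+4}{6(d+g-1)}-\frac{k+1}{6d}\biggr).
$$
Since $k+6\le e<3d$, the expression in parentheses is negative. Thus $y_2=0$, and $y_0=0$ by \eqref{y0}.

\smallskip\noindent
\emph{Step 2: the other monomials.} Call the factors $A_i$ and $B_i$ with $i\ge1$ \emph{excited}. Among the monomials of weight $e$ and index $\iota$, we argue by descending induction on the degree in $v$, and for a fixed degree in $v$, by induction on the number of excited factors. Monomials with no excited factor were treated in Step~1.

Given a monomial with an excited factor $A_i$ or $B_i$, let $\mu$ be obtained from it by replacing that factor by $A_0$ or $B_0$ respectively. Let $n<0$ and $k\ge0$ be the exponents of $A_0$ and $B_0$ in $\mu$. Put
$$
u=n\,\phi(\mu A_i/A_0),\qquad u'=k\,\phi(\mu B_i/B_0),
$$
with $u'=0$ if $k=0$. It suffices to prove that $u=u'=0$.

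By the inductive hypotheses, the equation $\phi(\widetilde{z^i}\mu)=0$ reduces to $u+u'=0$. If $i\ge2$, the equation $\phi(\widetilde{\alpha z^{i-1}}\mu)=0$ reduces to
$$
(i+\tfrac13)u+(i+\tfrac23)u'=0 .
$$
If $i=1$, the equation $\phi(\widetilde\ell\mu)=0$ reduces to
$$
(\tfrac49+\tfrac43c)u+(\tfrac{10}9+\tfrac53c)u'=0 .
$$
The two coefficients differ by $\frac13$ in the first case, and by $\frac13(2+c)\ne0$ in the second. Hence $u=u'=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} D. Barlet, \emph{Theory of $(a,b)$-modules I}, in Complex analysis and geometry, Plenum, New York, 1993.

\bibitem{BLM} A. Bojko, W. Lim and M. Moreira, \emph{Virasoro constraints for moduli of sheaves and vertex algebras}, Invent. Math. \textbf{236} (2024).

\bibitem{F} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of curves and abelian varieties, Vieweg, 1999.

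\bibitem{GP} E. Getzler and R. Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B \textbf{530} (1998).

\bibitem{G} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem{J} F. Janda, \emph{Frobenius manifolds near the discriminant and relations in the tautological ring}, Lett. Math. Phys. \textbf{108} (2018).

\bibitem{KMZ} R. Kaufmann, Yu. Manin and D. Zagier, \emph{Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys. \textbf{181} (1996).

\bibitem{LM} W. Lim and M. Moreira, \emph{Virasoro constraints and representations for quiver moduli spaces}, preprint, 2024.

\bibitem{PP} R. Pandharipande and A. Pixton, \emph{Relations in the tautological ring of the moduli space of curves}, Pure Appl. Math. Q. \textbf{17} (2021).

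\bibitem{PPZ} R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{P} A. Pixton, \emph{The tautological ring of $\CM_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem{Po} A. Polishchuk, \emph{Algebraic cycles on the relative symmetric powers and on the relative Jacobian of a family of curves I}, Selecta Math. \textbf{13} (2007).

\bibitem{Y} Q. Yin, \emph{Cycles on curves and Jacobians: a tale of two tautological rings}, Algebr. Geom. \textbf{3} (2016).

\end{thebibliography}

\end{document}
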